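# Optimal Fair Risk Scores: Answering a Question of Kleinberg, Mullainathan and Raghavan

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kleinberg, Mullainathan and Raghavan proved that a risk score can be calibrated within groups and balanced for both classes only if prediction is perfect or base rates are equal. For equal base rates they asked whether a fair score of minimum loss can be found in polynomial time, or even whether the existence of a non-trivial fair score can be decided in polynomial time.

We show that a non-trivial fair score exists exactly when an explicit linear system is solvable. For two groups, or any fixed number, we compute an exactly fair score with loss within ε of optimal in time polynomial in the input size and log(1/ε). For arbitrarily many groups we give an additive FPTAS, again with exact fairness. Lower bounds explain the form of these guarantees. With two groups the optimum can have exponential algebraic degree. With arbitrarily many groups, a running time polynomial in log(1/ε) would imply P = NP.

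## 1. The problem and the results

Products and quotients of vectors are coordinatewise, and a scalar is added to a vector coordinatewise. We write **1** for an all-ones vector and x·y for the inner product.

### The model

We use the model of [KMR], with k groups. Their paper takes k = 2.

There are n feature values. A person with feature σ has label Y = 1 with probability p_σ, whatever their group. Row t of the nonnegative k×n matrix A is the distribution of features in group t. All data are rational, and A has no zero column. Base rates are equal:

$$A\mathbf 1=\mathbf 1,\qquad Ap=\mu\mathbf 1,\qquad 0<\mu<1 .$$

A *risk assignment* is a finite list of *bins* (x_b, v_b), where the x_b ∈ ℝ₊ⁿ are nonzero and sum to **1**. A person with feature σ receives the score S = v_b with probability x_{bσ}. The rule does not see the person's group.

The assignment is *fair* if it has the following two properties.

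- **Calibration within groups:** A((p − v_b)x_b) = 0 for every b. This forces v_b ∈ [0,1].
- **Balance for both classes:** E_t[S | Y=0] and E_t[S | Y=1] do not depend on the group t.

Calibration gives E_t S = μ and E_t[SY] = E_t[S²]. Writing L_t = E_t(S−Y)², we obtain

$$L_t=\mu(1-\mu)-\operatorname{Var}_t S,\qquad E_t[S\mid Y{=}0]=\frac{L_t}{1-\mu},\qquad E_t[S\mid Y{=}1]=1-\frac{L_t}{\mu}. \tag{1}$$

So a calibrated assignment is fair if and only if L_1 = … = L_k. We call the common value its *loss*. The per-person loss used in [KMR] is E_t|S−Y| = 2L_t, which gives the same optimization problem.

Let OPT be the infimum of the loss over fair assignments. It is attained, by Proposition 5. The *trivial* assignment gives everyone the score μ and has loss μ(1−μ). By (1), a fair assignment that uses any other score has strictly smaller loss.

### Previous results

Kleinberg, Mullainathan and Raghavan [KMR, §4] proved that deciding whether a non-trivial *integral* (deterministic) fair assignment exists is NP-complete. For general assignments, they reduced existence to the existence of non-trivial calibrated assignments weakly favoring each group. They left open whether a minimum-loss fair assignment can be found in polynomial time, and even whether non-triviality can be decided in polynomial time.

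If the features reveal the group, the problem is solved by the post-processing of Pleiss et al. [PRWKW], which randomly replaces scores in the better-predicted group by the base rate. This operation is unavailable when groups share features. Other work treats different requirements, such as equal error rates after thresholding [RV] or binary decisions satisfying sufficiency [FD]. To our knowledge, both questions of [KMR] have remained open, even for two groups.

### New results

Let |I| denote the bit length of the instance.

**Theorem 1 (existence).** For any k, a non-trivial fair assignment exists if and only if the linear system

$$Ad=0,\qquad A(pd)=\mathbf 1 \tag{2}$$

has a solution d ∈ ℝⁿ. In that case a rational one with two bins can be found in polynomial time. Moreover, if D is the minimum of ‖d‖_∞ over the solutions of (2), then

$$D^{-2}\le \mu(1-\mu)-\mathrm{OPT}\le D^{-1}.$$

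**Theorem 2 (optimization).** Given a rational ε ∈ (0,1), one can compute a rational, exactly fair assignment with at most n+k bins and loss at most OPT + ε, within either of the following time bounds:

- (a) (n+1)^{k+1} · poly(|I|, log(1/ε));
- (b) poly(|I|, 1/ε), with k part of the input.

**Theorem 3 (lower bounds).**

- (a) For k = 2 and every n ≥ 6, there is an instance of size poly(n) in which OPT has algebraic degree at least 2^{n−6}. For k = 2, deciding whether OPT is at most a given rational is Square-Root-Sum-hard.
- (b) When k is part of the input, approximating OPT within ε in time poly(|I|, log(1/ε)) is impossible unless P = NP.

Square-Root-Sum asks whether Σ√N_i ≤ T for given positive integers N_i and T. Its complexity is a long-standing question [GGJ].

Theorem 1 answers the decision question of [KMR]. Theorem 2(a) answers the optimization question in the usual sense for problems with irrational optima: the constraints hold exactly, and the time is polynomial in the number of bits of accuracy. We do not give an algorithm for exact comparison of OPT with a threshold. By Theorem 3(a), a polynomial one would put Square-Root-Sum in P.

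### Method

We build on the approach of Tang and Zhang [TZ] to aggregating calibrated experts. They represent a calibrated predictor as a decomposition of **1** inside a single cone, the intersection of a subspace with an orthant. They pass to its extreme rays, obtain an exponentially large linear program with sparse optima, and locate the needed scores by binary search. Their FPTAS uses one cone variable for each of polynomially many labels.

Two obstacles arise in our setting.

1. The cone of calibrated bins changes continuously with the score. We replace a bin x by its *residual* (p − v)x, which lies in the fixed subspace ker A. The group losses are linear in the residuals and do not otherwise depend on the scores.
2. Rounding a score while keeping its residual preserves fairness, but may require more people than exist. We construct a fair assignment with spare capacity on every feature and use it to absorb the excess.

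## 2. Proof of Theorem 1

Take a non-trivial fair assignment. By (1), its score has the same variance γ > 0 in every group. Define

$$d=\gamma^{-1}\sum_b (v_b-\mu)\,x_b .$$

Then (Ad)_t = E_t[S−μ]/γ = 0. Also

$$(A(pd))_t = E_t[Y(S-\mu)]/\gamma = E_t[S(S-\mu)]/\gamma = 1.$$

So d solves (2). Since ‖d‖_∞ ≤ 1/γ, we get γ ≤ 1/D, which is the upper bound in the theorem.

Conversely, let d solve (2) with ‖d‖_∞ = D. Linear programming finds such a d, of polynomial bit length. For every real s,

$$A(\mathbf 1+sd)=\mathbf 1,\qquad A\big(p(\mathbf 1+sd)\big)=(\mu+s)\mathbf 1. \tag{3}$$

Thus for |s| ≤ 1/D, any positive multiple of **1** + sd is a calibrated bin with score μ + s, and it has the same mass in every group. The two bins ((**1** ± d/D)/2, μ ± 1/D) therefore form a fair assignment with score variance D⁻². ∎

Two-point perturbations along a null space are also used in the theory of perfect privacy; see [RG].

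## 3. Residuals and pools

A *pool* is a pair (z,v) such that 0 ≠ z ∈ ker A and z_σ(p_σ − v) > 0 for every σ ∈ supp z. Its *load* is the nonnegative vector u(z,v) given by

$$u(z,v)_\sigma=\frac{z_\sigma}{p_\sigma-v}\quad(\sigma\in\operatorname{supp}z),\qquad u(z,v)_\sigma=0\quad\text{otherwise.}$$

Because A is nonnegative and has no zero column, z has entries of both signs. Hence min p < v < max p.

Put ν = A(p(1−p)). A *packing of value L* is a finite family of pools (z_j, v_j) satisfying

$$\sum_j u(z_j,v_j)\le\mathbf 1,\qquad \nu+\sum_j A(pz_j)=L\mathbf 1. \tag{4}$$

Whenever a construction below produces a zero vector, we discard it.

**Lemma 4.** A fair assignment of loss L exists if and only if a packing of value L exists. A rational packing can be converted to a rational fair assignment in polynomial time.

*Proof.* In a calibrated assignment, the residual z_b = (p − v_b)x_b lies in ker A. Therefore

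$$(L_1,\dots,L_k)=\nu+\sum_b A\big((p-v_b)^2x_b\big)=\nu+\sum_b A(pz_b). \tag{5}$$

Each nonzero z_b gives a pool (z_b, v_b) with load at most x_b. So a fair assignment gives a packing of the same value.

Given a packing, use the bins (u(z_j,v_j), v_j). Put any unused fraction of feature σ in its own bin with score p_σ. All these bins are calibrated, and the added ones have residual zero. By (5), every group has loss L. ∎

The scores enter (4) only through the capacity inequality and the sign conditions. For v ∉ {p_1,…,p_n}, define the pointed polyhedral cone

$$K_v=\{z\in\ker A:\ z(p-v)\ge0\}.$$

A *gap* is an open interval between consecutive distinct values of p. The cone K_v is constant on each gap.

Call z ∈ ker A a *circuit* if z ≠ 0 and every kernel vector supported within supp z is a multiple of z. A circuit has at most k+1 nonzero entries and is determined up to scaling by its support. Let 𝒵 contain one representative of each circuit up to positive scaling. By Gaussian elimination, we can list 𝒵 in time (n+1)^{k+1}·poly(|I|), with entries of polynomial bit length.

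Every pool is a sum of circuit pools with the same score. To see this, consider the pointed cone of kernel vectors with the signs that the score permits. If a nonzero z in this cone is not a circuit, choose a non-proportional kernel vector z′ supported within supp z. Then z ± ηz′ lie in the cone for small η > 0, so z does not span an extreme ray. Hence all extreme rays are circuits.

**Proposition 5.** OPT is attained. It is the value of a rational second-order cone program of size (n+1)^{k+1}·poly(|I|).

*Proof.* For z ∈ 𝒵 and σ ∈ supp z, introduce variables m_z ≥ 0, h_z ∈ ℝ and w_{zσ} ≥ 0. Write y_{zσ} = sign(z_σ)(p_σ m_z − h_z). Minimize L subject to

$$y_{z\sigma}\ge0,\qquad w_{z\sigma}y_{z\sigma}\ge |z_\sigma|m_z^2,\qquad \sum_z w_{z\sigma}\le1,\qquad \nu+\sum_z m_zA(pz)=L\mathbf 1 .$$

If m_z > 0, then (m_z z, h_z/m_z) is a pool with load at most w_z. So every feasible point gives a packing.

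Conversely, split a packing into circuit pools. A pool (mz, v) satisfies the first two constraints with h = mv and w equal to its load. These constraints define a convex cone, so we may add the variables of all pools that use the same circuit. This gives a feasible point.

The feasible set is closed. It is bounded because 0 ≤ h_z ≤ m_z and |z_σ|m_z ≤ w_{zσ} ≤ 1. ∎

A second-order cone formulation does not by itself give an exactly feasible rational solution in polynomial time. The next two sections do.

## 4. Rounding scores without losing fairness

Assume that (2) is solvable, and fix a solution d with ‖d‖_∞ = D. Put

$$\tau=\frac1{8(n+1)D},\qquad \rho=\frac{\tau^2}{24}.$$

**Lemma 6 (spare capacity).** There is a packing of value at most 1/4 whose total load is at most (1−ρ)**1**.

*Proof.* Divide [0, 1/(2D)] into n+1 intervals of length 4τ. One of them contains no number p_σ − μ in its interior. Let s be its midpoint, and set v = μ + s and δ = p − v. By (3), v is the score of a calibrated bin, so v ∈ [0,1]. Hence 2τ ≤ |δ_σ| ≤ 1 for all σ.

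Write x(r) = **1** + rd. For |r| ≤ 1/(2D), all entries of x(r) lie in [1/2, 3/2]. By (3), the three bins

$$\big(\tfrac14x(s+\tau),\,v+\tau\big),\qquad \big(\tfrac14x(s-\tau),\,v-\tau\big),\qquad \big(\tfrac12x(-s),\,\mu-s\big)$$

form a fair assignment. Its loss is at most 1/4 by (1). In the corresponding packing, the first two residuals are

$$z^{\pm}=\tfrac14(\delta\mp\tau)\,x(s\pm\tau).$$

Let w = δx(s)/24, which lies in ker A by (3). Coordinatewise,

$$\frac{z^\pm}{w}=6\Big(1\mp\frac{\tau}{\delta}\Big)\frac{x(s\pm\tau)}{x(s)}\ \ge\ 6\cdot\frac12\cdot\frac13=1 .$$

We may therefore replace the two pools (z^±, v ± τ) by the three pools

$$(z^+-w,\ v+\tau),\qquad (z^--w,\ v-\tau),\qquad (2w,\ v).$$

The sum of the residuals is unchanged, so the equation in (4) still holds. The total load decreases in every coordinate, by

$$w\Big(\frac1{\delta-\tau}+\frac1{\delta+\tau}-\frac2\delta\Big)=\frac{\tau^2\,x(s)}{12(\delta^2-\tau^2)}\ \ge\ \frac{\tau^2}{24}. \qquad ∎$$

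Let M be the least even integer with M ≥ 2/(ερ). Define the grid G to contain, for every gap (l,r), the points l + j(r−l)/M with 1 ≤ j ≤ M−1.

**Lemma 7 (rounding).** There is a packing of value at most OPT + ε with all scores in G.

*Proof.* Scale the residuals of an optimal packing by 1−ε, scale those from Lemma 6 by ε, and take the union. This packing has value at most OPT + ε and load at most (1−ερ)**1**.

For each pool (z,v), choose a gap (l,r) with v ∈ [l,r]. Move v toward the midpoint of that gap, stopping at the first grid point v′. The midpoint is itself a grid point, so v′ exists, and |v − v′| ≤ (r−l)/M.

If z_σ > 0 then p_σ ≥ r, and if z_σ < 0 then p_σ ≤ l. So (z,v′) is still a pool.

If the distance from the score to p_σ decreased, that distance was at least (r−l)/2. Thus for all σ ∈ supp z,

$$|p_\sigma-v'|\ge(1-2/M)\,|p_\sigma-v|.$$

The new load is at most (1−ερ)/(1−2/M) ≤ 1 in each coordinate. No residual has changed, so neither has the equation in (4). ∎

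## 5. Proof of Theorem 2

If (2) has no solution, output the trivial assignment. Otherwise compute D, ρ and M.

### Part (b): arbitrarily many groups

If D > 1/ε, the trivial assignment is within ε of optimal by Theorem 1. Otherwise M = O(n²/ε³), so |G| = O(n³/ε³). Solve the linear program

$$\min L\quad\text{subject to}\quad z^v\in K_v\ \ (v\in G),\qquad \sum_{v\in G}\frac{z^v}{p-v}\le\mathbf 1,\qquad \nu+\sum_{v\in G}A(pz^v)=L\mathbf 1. \tag{6}$$

It has size poly(|I|, 1/ε). By Lemma 7 its value is at most OPT + ε. Lemma 4 converts a rational optimal solution into an exactly fair assignment.

### Part (a): high accuracy

Here G may be exponentially large, but log M is polynomial in |I| and log(1/ε). Let

$$\mathcal P=\{(z,v)\in\mathcal Z\times G:\ z\in K_v\}.$$

Splitting into circuits shows that (6) is equivalent to

$$\min L\quad\text{subject to}\quad m\ge0,\qquad \sum_{\mathcal P}m_{z,v}\,u(z,v)\le\mathbf 1,\qquad \nu+\sum_{\mathcal P}m_{z,v}\,A(pz)=L\mathbf 1. \tag{7}$$

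The dual of (7) has only n+k variables:

$$\max\ \theta\cdot\nu-y\cdot\mathbf 1\quad\text{subject to}\quad y\ge0,\quad \theta\cdot\mathbf 1=1,\quad \theta\cdot A(pz)+y\cdot u(z,v)\ge0\ \ \text{for all }(z,v)\in\mathcal P. \tag{8}$$

To separate over (8), first check y ≥ 0 and θ·**1** = 1. Then consider each gap and each z ∈ 𝒵 in the cone of that gap. The only term that depends on v is

$$y\cdot u(z,v)=\sum_\sigma \frac{y_\sigma|z_\sigma|}{|p_\sigma-v|},$$

and it is convex on the gap. Its successive differences along the grid are therefore nondecreasing. Binary search on their signs finds the exact grid minimum using O(log M) rational evaluations. This gives an exact separation oracle whose running time is (n+1)^{k+1} times a polynomial.

We now use a standard consequence of the ellipsoid method [GLS, Theorem 6.4.9 and Lemma 6.5.15]. Suppose that a rational linear program has a finite optimum, and that an exact separation oracle returns constraints of bit length at most φ. Then an optimal solution of its dual, supported on constraints returned by the oracle, can be found in oracle-polynomial time. The polynomial depends on the dimension, φ and the length of the objective.

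Program (7) is feasible by Lemma 7 and bounded below by Lemma 4, so (8) has a finite optimum. Every constraint of (8) has bit length poly(|I|, log(1/ε)). We therefore obtain a rational optimum of (7) with polynomial support. Lemma 4 converts it into the required assignment.

### The number of bins

In either algorithm, hold the output bins and scores fixed and rescale the bins by nonnegative variables. Requiring the bins to sum to **1**, and each group's loss to stay the same, gives n+k linear equations. A basic feasible solution uses at most n+k bins. ∎

## 6. Proof of Theorem 3

Both lower bounds come from one construction.

### 6.1 Encoding a concave decomposition problem

Let V ⊆ ℝ^m be a rational subspace containing **1**. Let α and c be positive rational vectors with

$$\alpha\cdot\mathbf 1=1,\qquad 0.99\,\alpha\le c\le\alpha .$$

Put C = c·**1** and f(x) = √((α·x)(c·x)). Define

$$\Phi=\min\Big\{\sum_b f(x_b):\ x_b\in V\cap\mathbb R_+^m,\ \sum_b x_b=\mathbf 1\Big\},$$

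where the minimum is over finite decompositions.

The function f is homogeneous, and it is superadditive by Cauchy–Schwarz. So it suffices to decompose **1** into extreme rays of V ∩ ℝ₊^m, and the minimum is attained. Clearly √0.99 ≤ Φ ≤ 1.

**Lemma 8.** In polynomial time one can construct an instance with m+5 features, 2 + codim V groups and equal base rates, for which

$$\frac{39}{10}\,\mathrm{OPT}=\frac{41}{45}-\frac C3+\frac{2\Phi^2}{9}. \tag{9}$$

*Proof.* Let β = (3α − c)/4. The first two groups have the following masses.

| Feature | p | Group 1 | Group 2 |
|---|---|---|---|
| core feature i ∈ [m] | 1 | α_i | β_i |
| N | 0 | 1/2 | 0 |
| R | 1/3 | 0 | 41/20 |
| U | 1 | 0 | C/4 − 1/10 |
| F₀ | 0 | 2/5 | 1/5 |
| F₁ | 1/3 | 2 | 1 |

Take a rational basis of V^⊥, scaled so that each basis vector h satisfies |h_i| ≤ α_i. For each h, add a group that agrees with group 1 except that its core masses are α + h.

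Since h·**1** = 0, every group has total mass 39/10 and positive-label mass 5/3. Dividing by 39/10 gives the matrix A. In the rest of the proof we use the unnormalized masses.

**The extra groups.** Merge bins that have equal scores. Consider a calibrated bin with core part x ∈ ℝ₊^m and score v. Subtracting the calibration equation of group 1 from that of an extra group gives (1−v)h·x = 0. Hence x ∈ V if v ≠ 1. The core parts sum to **1** ∈ V, so the core part of the bin with score 1 also lies in V.

Conversely, if every core part lies in V, each extra group has the same joint distribution of score and label as group 1. So we may consider only groups 1 and 2, and require all core parts to lie in V.

**An identity for one bin.** Consider a calibrated bin with score v and core part x. Put a = α·x and q = c·x, so that q ≤ a. Let y be its group-1 mass of N, and let ω be its group-2 mass of U.

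Let e_t be the mass-weighted sum of (p_σ − v)² over group t in this bin. By calibration, we may replace (p_σ − v)² by (p_σ − v)(p_σ − 1/3) in that sum. In e₁ − 2e₂, the features F₀ and F₁ cancel, and R contributes zero. Since α − 2β = (c − α)/2, we get

$$3(e_1-2e_2)=(1-v)(q-a-4\omega)+vy. \tag{10}$$

Let E_t be the sum of e_t over all bins. By (5), the unnormalized losses of the two groups are 4/9 + E₁ and 61/90 + E₂. So the assignment is fair exactly when E₁ − E₂ = 7/30. In that case, subtracting the first loss from twice the second gives

$$\frac{39}{10}L=\frac{41}{45}-(E_1-2E_2). \tag{11}$$

**Lower bound on the loss.** Put κ = 2Φ/3, so that κ² > 1/3. We claim that every calibrated bin satisfies

$$3(e_1-2e_2)-\kappa^2y\ \le\ \big(\sqrt q-\kappa\sqrt a\big)^2. \tag{12}$$

If v ≤ κ², the left side is nonpositive by (10).

If v > κ², every non-core feature of group 1 has p_σ < v. Calibration in group 1 then gives vy ≤ (1−v)a. By (10), the left side of (12) is at most

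$$(1-v)\Big(q-\frac{\kappa^2a}{v}\Big)=q+\kappa^2a-qv-\frac{\kappa^2a}{v}\ \le\ q+\kappa^2a-2\kappa\sqrt{aq}.$$

This proves (12).

Now sum (12) over the bins, using Σy = 1/2, Σa = 1, Σq = C and Σ√(aq) ≥ Φ:

$$3(E_1-2E_2)\ \le\ C+\tfrac32\kappa^2-2\kappa\Phi\ =\ C-\tfrac23\Phi^2. \tag{13}$$

Together with (11), this proves "≥" in (9).

**Attaining the bound.** Take an optimal decomposition (x_b) for Φ with nonzero parts, and write a_b = α·x_b and q_b = c·x_b. Create a bin with core part x_b and score

$$v_b=\kappa\sqrt{a_b/q_b}\ \in\ \Big[\tfrac23\sqrt{0.99},\ \tfrac23/\sqrt{0.99}\Big]\subset[0.66,\ 0.671].$$

Calibrate it by adding mass a_b(1−v_b)/v_b of N and mass (β·x_b)(1−v_b)/(v_b − 1/3) of R.

The total mass of N used is Φ/κ − 1 = 1/2, exactly the amount available. The total mass of R used is at most 0.51·0.34/0.32 < 41/20. These bins satisfy (12) with equality, so their contributions to E₁ − 2E₂ already give equality in (13).

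In each of these bins, e₁ = a_b(1−v_b) and e₂ = (2/3)(β·x_b)(1−v_b). Their total contribution to E₁ − E₂ is therefore

$$H=\sum_b\Big(\frac{a_b}2+\frac{q_b}6\Big)(1-v_b)\ \in\ \Big[0.665\cdot0.329,\ \tfrac23\cdot0.34\Big]\subset\Big[\frac7{30}-\frac1{54},\ \frac7{30}\Big].$$

Put the fraction φ = 54(7/30 − H) ∈ [0,1] of both F₀ and F₁ in one further bin, with score 5/18. This bin is calibrated and has (e₁,e₂) = (φ/27, φ/54). Put all remaining mass in single-feature bins with score p_σ.

Now E₁ − E₂ = H + φ/54 = 7/30, so the assignment is fair. The added bins contribute zero to E₁ − 2E₂, so (13) is still an equality. This proves (9). ∎

### 6.2 Two groups

Given positive integers N_1,…,N_m, compute rationals g_i > 0 of polynomial bit length with 0.99 ≤ N_i/g_i² ≤ 1. Let Γ = Σg_i. Apply Lemma 8 with

$$V=\mathbb R^m,\qquad \alpha_i=\frac{g_i}{\Gamma},\qquad c_i=\frac{N_i}{g_i\Gamma}.$$

The resulting instance has two groups. The extreme rays of ℝ₊^m are the coordinate axes, so

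$$\Phi=\sum_i\sqrt{\alpha_ic_i}=\Gamma^{-1}\sum_i\sqrt{N_i}.$$

By (9), Σ√N_i ≤ T holds if and only if

$$\mathrm{OPT}\le\frac{10}{39}\Big(\frac{41}{45}-\frac C3+\frac{2T^2}{9\Gamma^2}\Big).$$

This is the reduction from Square-Root-Sum.

Next take the N_i to be the first m primes. Their square roots generate a field of degree 2^m [Bes], whose automorphisms change their signs independently. The square roots are linearly independent over ℚ, so the 2^m sums Σ±√N_i are distinct. Hence Φ has degree 2^m. It follows that Φ², and therefore OPT, has degree at least 2^{m−1} = 2^{n−6}. This proves Theorem 3(a).

### 6.3 Arbitrarily many groups

We reduce from the NP-complete problem Partition. Given positive integers w_1,…,w_N, it asks whether there are signs ζ_l ∈ {±1} with Σw_lζ_l = 0. Put W = Σw_l and r = 2N. We enforce integrality by a linearized square with geometrically decreasing weights, an idea due to Matsui [Mat].

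**Construction.** Use coordinates (i,j,a,b), with 1 ≤ i < j ≤ r and a,b ∈ {±1}. There are m = 2r(r−1) of them. Let V consist of all vectors of the form

$$x_{ijab}=\lambda+a\xi_i+b\xi_j+ab\,\xi_{ij}\qquad\text{with}\qquad \sum_{l=1}^N w_l\,\xi_{2l-1,2l}=0 .$$

The parameters λ, ξ_i and ξ_ij are linear functions of x. The vector **1** has λ = 1 and all other parameters zero.

Let Q be the set of nonnegative x ∈ V with λ = 1. For x ∈ Q and i < j, the four numbers x_{ijab}/4 are the joint distribution of two random signs. These signs have means ξ_i and ξ_j, and their product has mean ξ_ij.

Put g_0 = 0.998 and g_i = 5^{−i}/(1000r) for 1 ≤ i ≤ r. Set α = **1**/m and

$$c_{ijab}=\frac1m\Big[\sum_{l=0}^r g_l^2+r g_0(ag_i+bg_j)+r(r-1)\,ab\,g_ig_j\Big].$$

The bracket is within 0.001 of g_0² = 0.996004. Hence 0.99α ≤ c ≤ α, and Lemma 8 applies.

**A lower bound on f.** For x ∈ V we have α·x = λ and

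$$c\cdot x=\lambda\sum_{l=0}^r g_l^2+2g_0\sum_{i=1}^r g_i\xi_i+2\sum_{i<j}g_ig_j\xi_{ij}.$$

Define the linear function ℓ(x) = g_0λ + Σ_{i≥1} g_iξ_i. On Q we have 0 < ℓ < 1.

A random sign with mean ξ_i has mean absolute deviation 1 − ξ_i². Therefore |ξ_ij − ξ_iξ_j| ≤ 1 − ξ_i² on Q. Also Σ_{j>i} g_j ≤ g_i/4 for i ≥ 1. For x ∈ Q these facts give

$$c\cdot x-\ell(x)^2=\sum_{i=1}^r g_i^2(1-\xi_i^2)+2\sum_{i<j}g_ig_j(\xi_{ij}-\xi_i\xi_j)\ \ge\ \frac12\sum_{i=1}^r g_i^2(1-\xi_i^2).$$

Let η(x) = max_i (1 − ξ_i²). On Q we have f² = c·x and f + ℓ ≤ 2, so

$$f(x)\ \ge\ \ell(x)+\frac{g_r^2}{4}\,\eta(x). \tag{14}$$

Every decomposition in the definition of Φ expresses **1** as a convex combination of points of Q, and ℓ(**1**) = g_0. In particular, Φ ≥ g_0.

**If a partition ζ exists.** Choose independent uniform signs B_0, B_1, B_3, …, B_{2N−1}, and set B_{2l} = B_0 ζ_l B_{2l−1}. For every outcome, the vector

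$$x_{ijab}=(1+aB_i)(1+bB_j)$$

lies in Q and satisfies f(x) = ℓ(x). The signs B_1,…,B_r have mean zero and are pairwise uncorrelated, so these vectors average to **1**. Hence Φ = g_0.

**If no partition exists.** Take x ∈ Q, and let s_i be the sign of ξ_i, with ties broken arbitrarily. A random sign with mean ξ_i differs from s_i with probability (1 − |ξ_i|)/2 ≤ η(x)/2. By a union bound, |ξ_ij − s_is_j| ≤ 2η(x). The sum below is a nonzero integer, so the equation defining V gives

$$1\le\Big|\sum_l w_l\,s_{2l-1}s_{2l}\Big|\le 2W\eta(x).$$

By (14), Φ ≥ g_0 + g_r²/(8W).

**Conclusion.** By (9), OPT equals an explicitly computable rational if a partition exists. Otherwise it exceeds that rational by at least g_r²/(80W). The logarithm of the reciprocal of this gap is O(N + log W). An approximation algorithm running in time poly(|I|, log(1/ε)) would therefore decide Partition in polynomial time. This proves Theorem 3(b). ∎
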